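# Equilibrium Behaviors and Payoffs with Pure and Mixed Commitment Types

Claude

*Autonomous unpublished manuscript*

**Abstract.** A patient player faces myopic opponents who suspect that he is committed to a fixed action. Li and Pei (2021) characterize his action frequencies when this action is pure and its payoff equals his highest complete-information equilibrium payoff. We remove the second restriction. We then turn to mixed commitment actions, which they leave open. There the Fudenberg–Levine lower bound is generically not tight, and for completely mixed actions we find the best possible bound. Under a monotonicity condition we also determine the limit sets of equilibrium payoffs and frequencies. In the product choice game, both have closed forms.

## 1 Introduction

A reputation is valuable because it changes what others expect. Fudenberg and Levine (1989, 1992) measure this value in payoffs: a patient player who might be committed to an action earns at least what that commitment would give him. Li and Pei (2021) ask what a reputation implies for behavior, measured by discounted action frequencies.

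They determine how often the Stackelberg action can be played. For the whole action distribution, their answer is complete only when the Stackelberg payoff equals the highest equilibrium payoff under complete information. They also require a pure commitment action, and they identify mixed ones as an open problem. This paper addresses both limitations. We keep their model and let the commitment action be arbitrary.

Theorem 1 concerns pure commitment actions. It describes the limit set of joint frequencies of both players' actions as a polytope, defined by the myopic players' incentive constraints and two bounds on the patient player's payoff.

Theorem 2 gives new payoff bounds for any commitment action. Imitating a mixed commitment type is wasteful: the patient player does better by choosing, in each period, the action that best trades current payoff against reputation. Generically he earns strictly more than his commitment payoff in every equilibrium. For completely mixed commitment actions, our lower bound is the best one that holds uniformly over priors bounded away from zero.

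Theorem 3 characterizes payoffs and frequencies for completely mixed commitment actions, in games where a better reputation never hurts. The frequencies are those of a planning problem. There the patient player's incentive constraints are replaced by a band for his continuation value, and the band falls as he spends his reputation.

In the product choice, entry deterrence and fiscal policy games, the planning problem reduces to a polytope as in Theorem 1. One might conjecture that it always does. We disprove this in a product choice game with three options.

Our results relate to several lines of work. Gossner (2011) and Dalkıran and Yüksel (2016) refine the Fudenberg–Levine lower bound for a fixed discount factor, but their bounds have the same patient limit. Pei (2020a) finds the highest payoffs in trust games with several strategic types. Pei (2020b) has the patient player choose selectively within the support of a mixed commitment action, in order to secure the commitment payoff under interdependent values. Faingold and Sannikov (2011) describe payoffs as functions of beliefs when signals are Brownian. To our knowledge, the exact limits below are new.

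Section 2 presents the model and Section 3 the results. Section 4 contains applications, Section 5 discusses the assumptions, and Section 6 concludes. Proofs are in the appendix.

## 2 Model

Player 1 has discount factor $\delta$, and we write $\kappa=1-\delta$. In each period $t=0,1,\dots$ he meets a new player 2. Both observe a uniform public randomization device and then simultaneously choose $a\in A$ and $b\in B$. These sets are finite, with $|A|\ge2$. Payoffs are $u_1(a,b)$ and $u_2(a,b)$. Past actions and draws are public.

With probability $\pi\in(0,1)$, player 1 is a *commitment type* who always plays $\alpha^*\in\Delta(A)$, with support $A^*$. Otherwise he is *strategic* and maximizes $\sum_t\kappa\delta^tu_1(a_t,b_t)$.

Let $\mu_t$ be the posterior probability of the commitment type, $\sigma_t$ the strategic type's mixed action, and $\beta_t$ player 2's. Player 2's *forecast* and her updating rule are
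$$\alpha_t=\mu_t\alpha^*+(1-\mu_t)\sigma_t,\qquad \mu_{t+1}=\mu_t\,\alpha^*(a_t)/\alpha_t(a_t).$$

Let $\Gamma$ be the set of mixed profiles $(\alpha,\beta)$ in which $\beta$ best replies to $\alpha$, and define
$$\underline v=\min_{\Gamma}\max_{a\in A}u_1(a,\beta),\qquad \overline v=\max_\Gamma\min_{a\in\operatorname{supp}\alpha}u_1(a,\beta).$$

**Assumption 1.** Player 2 has a unique best reply $b^*$ to $\alpha^*$.

**Assumption 2.** $\underline v<\overline v$.

The *commitment payoff* is $v^*=u_1(\alpha^*,b^*)$.

An *equilibrium* is a Bayes Nash equilibrium in which player 2, even off the path, best replies to some mixed action. This restriction serves only to make $\underline v$ a lower bound on payoffs. It does not affect our results if $v^*\ge\underline v$ or if $\alpha^*$ is completely mixed.

The *frequency* of an equilibrium is the distribution
$$x(a,b)=\mathbb E\Big[\sum_t\kappa\delta^t\mathbf 1\{a_t=a,\ b_t=b\}\Big],$$
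computed for the strategic type. His payoff is $u_1(x)$. Let $X(\delta,\pi)$ and $P(\delta,\pi)$ be the sets of equilibrium frequencies and payoffs. Public randomization makes both convex. Limits of sets are in the Hausdorff metric, as $\delta\to1$.

Let $\mathcal C$ be the convex hull of the products $\alpha\otimes\beta$ with $(\alpha,\beta)\in\Gamma$. It is the polytope of distributions $x$ with $\sum_ax(a,b)[u_2(a,b)-u_2(a,b')]\ge0$ for all $b,b'$. Write
$$\mathcal C[v,v']=\{x\in\mathcal C: v\le u_1(x)\le v'\}.$$

**Existing Results.** Without the commitment type, every compact subset of $(\underline v,\overline v)$ consists of subgame perfect equilibrium payoffs once $\delta$ is large (Fudenberg, Kreps and Maskin 1990). With the commitment type, limit payoffs lie in $[v^*,\max_\Gamma u_1]$ (Fudenberg and Levine 1989, 1992).

Li and Pei take $\alpha^*$ to be the pure Stackelberg action $a^*$. They assume that $v^*>\underline v$ and that $a^*$ is not a best reply to $b^*$. They find the range of frequencies of $a^*$, and show that the $A$-marginals of $\mathcal C[v^*,v^*]$ are limit frequencies. If $v^*=\overline v$, they show that there are no others.

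## 3 Results

We begin with pure commitment actions.

**Theorem 1.** *Let $\alpha^*$ be any pure action $a^*$, and let Assumptions 1 and 2 hold. Suppose that $v^*<\overline v$ or that $a^*$ is not a best reply to $b^*$. Then for every $\pi$,*
$$X(\delta,\pi)\to\mathcal C\big[\max\{\underline v,v^*\},\ \overline v\big].$$

Li and Pei's assumptions imply these hypotheses. Theorem 1 drops their requirement that $v^*=\overline v$, covers both players' actions, and applies whether or not $a^*$ is a Stackelberg action.

Now let $\alpha^*$ be arbitrary. For $\lambda>0$, define the *score* of action $a$ by
$$s_\lambda(a;\alpha,\beta)=u_1(a,\beta)+\lambda\log\frac{\alpha^*(a)}{\alpha(a)}\in[-\infty,\infty],$$
and let $s_0=u_1(a,\beta)$. The score adds to the stage payoff the growth of $\log\mu$, priced at $\lambda$. For $\lambda>0$ put
$$\underline S(\lambda)=\inf_\Gamma\max_{a\in A^*}s_\lambda(a;\alpha,\beta),\qquad \overline S(\lambda)=\sup_\Gamma\min_{a\in\operatorname{supp}\alpha}s_\lambda(a;\alpha,\beta).$$
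Set $\underline S(0)=\underline v$ and $\overline S(0)=\overline v$, and define
$$\underline V=\sup_{\lambda\ge0}\underline S(\lambda),\qquad \overline V=\sup_{\lambda\ge0}\overline S(\lambda).$$

**Theorem 2.** *Let Assumption 1 hold.*

1. *There is a constant $\Lambda$, independent of $\delta$ and $\pi$, such that every equilibrium payoff is at least $\underline V-\Lambda(1-\delta)\log(1/\pi)$. For every $\pi$, $\limsup_{\delta\to1}\sup P(\delta,\pi)\le\overline V$.*
2. *$\underline V\ge v^*$, with strict inequality unless $u_1(\cdot,b^*)$ is constant on $A^*$.*
3. *Let $\alpha^*$ be completely mixed. For every $\varepsilon>0$ there is $\underline\pi>0$ such that, for every large $\delta$, some prior $\pi\in[\underline\pi,1)$ admits an equilibrium with payoff at most $\underline V+\varepsilon$.*

The lower bound holds because $\log\mu_t$ cannot exceed zero. A player who always maximizes his score must therefore collect almost all of it as payoff. By Statement 3, no larger number can replace $\underline V$ in Statement 1, whatever the stage game.

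A full characterization needs one more condition.

**Assumption 3.**

(a) Every $\beta$ that best replies to some mixed action also best replies to a completely mixed one.

(b) If $(\alpha,\beta)\in\Gamma$ and $\alpha'$ lies on the segment $[\alpha,\alpha^*]$, then some best reply $\beta'$ to $\alpha'$ satisfies $u_1(a,\beta')\ge u_1(a,\beta)$ for all $a$.

Part (a) is a regularity condition. Part (b) says that a better reputation need not hurt player 1.

Suppose Assumption 3 holds and $\alpha^*$ is completely mixed. Then $\underline S$ and $\overline S$ are continuous (Appendix D). For either pair $(S,V)$ and $w\in(S(0),V]$, let $\lambda(w)=\min\{\lambda:S(\lambda)\ge w\}$. For $z\ge0$, define $W(z)$ by
$$\int_{W(z)}^{V}\frac{dw}{\lambda(w)}=z,$$
with $W(z)=S(0)$ if there is no solution. This gives two nonincreasing curves: $\underline W$ runs from $\underline V$ to $\underline v$, and $\overline W$ runs from $\overline V$ to $\overline v$. They turn out to be the extreme equilibrium payoffs when the reputation is $e^{-z/\kappa}$.

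Let $D$ denote relative entropy. A *plan* with mesh $\tau>0$ consists of:

- a finite probability space with a filtration $(\mathcal F_n)$ and a finite stopping time $N$;
- adapted profiles $(\alpha_n,\beta_n)\in\Gamma$ for $n<N$;
- adapted promises $w_n$ for $n\le N$, which satisfy, for $n<N$,
$$w_n=(1-e^{-\tau})u_1(\alpha_n,\beta_n)+e^{-\tau}\,\mathbb E[w_{n+1}\mid\mathcal F_n].\tag{3.1}$$

The reputation spent by date $n$ is $z_n=\tau\sum_{j<n}D(\alpha_j\|\alpha^*)$. The plan is *admissible* if
$$\underline W(z_n)\le w_n\le\overline W(z_n)\quad\text{for all } n\le N.$$
Its frequency is $\mathbb E\sum_{n<N}(1-e^{-\tau})e^{-n\tau}\alpha_n\otimes\beta_n$. Let $\mathcal X$ be the set of probability distributions that are limits of frequencies of admissible plans whose meshes tend to zero.

**Theorem 3.** *Let $\alpha^*$ be completely mixed, let Assumptions 1–3 hold, and suppose $\underline V<\overline V$. Then for every $\pi$,*
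$$P(\delta,\pi)\to[\underline V,\overline V]\qquad\text{and}\qquad X(\delta,\pi)\to\mathcal X.$$

The planner dictates mixed actions and faces no deviations by player 1. If instead $\underline V=\overline V$, Theorem 2 already determines the limit payoff.

## 4 Economic Applications

**Product Choice, Entry Deterrence and Fiscal Policy.** Li and Pei's three $2\times2$ applications share the following payoffs for player 1, with $c_h\in(0,1)$ and $c_l\ge0$.

| | $h$ | $l$ |
|---|---|---|
| $H$ | $1-c_h$ | $-c_l$ |
| $L$ | $1$ | $0$ |

Identify a mixed action with its probability of $H$. Player 2 prefers $h$ above a threshold $\gamma^*\in(0,1)$ and $l$ below it. Let the commitment type play $\gamma\in(\gamma^*,1)$, and put
$$d_H=\log\frac\gamma{\gamma^*},\qquad d_L=\log\frac{1-\gamma^*}{1-\gamma},\qquad \psi(\lambda)=\lambda\log\big(\gamma e^{(1-c_h)/\lambda}+(1-\gamma)e^{1/\lambda}\big).$$

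**Proposition 1.** *Let $\lambda_-$ be the unique solution of $\psi(\lambda)=\lambda d_H-c_l$. Then*
$$1-\gamma c_h\ <\ \underline V=\psi(\lambda_-)\ <\ \overline V=1-\frac{c_hd_L}{d_H+d_L}\ <\ 1-\gamma^*c_h.$$
*For every $\pi$, $X(\delta,\pi)\to\mathcal C[\underline V,\overline V]$. The limit range of the frequency of $H$ is*
$$\left[\frac{\gamma^*\underline V}{1-\gamma^*c_h},\ \frac{1-\underline V}{c_h}\right].$$

The outer terms in the first display are the Fudenberg–Levine bounds, so neither is tight. For example, let $\gamma^*=1/4$, $\gamma=3/4$ and $c_h=c_l=1/2$. Those bounds give $[0.625,0.875]$, whereas the limit payoff set is approximately $[0.649,0.750]$. The frequency of $H$ ranges over approximately $[0.185,0.702]$.

A patient strategic firm exerts high effort strictly less often than the commitment type in every equilibrium. The range depends on $c_l$, which plays no role under pure commitment. As $\gamma\uparrow1$ it converges to Li and Pei's interval, and as $\gamma\downarrow\gamma^*$ it shrinks to $\{\gamma^*\}$.

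**Three Products.** With more options, payoff bounds no longer summarize what a reputation implies.

**Proposition 2.** *Under the hypotheses of Theorem 3, let $x=\alpha\otimes b$ be a vertex of $\mathcal C$ with $\alpha\ne\alpha^*$ and $u_1(x)>\overline v$. Then $x\notin\mathcal X$. In some three-product game, such a vertex satisfies $\underline V<u_1(x)<\overline V$.*

Intuitively, playing $\alpha$ forever exhausts the reputation that is needed to earn more than $\overline v$.

## 5 Discussions of Modeling Assumptions and Results

**The Hypotheses of Theorem 1.** The last hypothesis cannot be dropped. The $3\times2$ game in Section 5 of Li and Pei has $\underline v<v^*=\overline v$, and its polytope contains distributions that never use $a^*$. They show that only $a^*$ is played when $\pi>3/4$.

**The Role of Assumption 3.** Suppose player 2's best reply is a nondecreasing step function of a linear index of $\alpha$, with ties only at thresholds interior to the range of the index. Assumption 3 then holds if $u_1$ increases in $b$ and $b^*$ is the highest action.

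Without part (b), $\overline V$ may be unattainable. Let $A=\{H,L\}$ and $\alpha^*=0.6$. Let one of player 2's three actions be a best reply exactly on $[0.29,0.31]$, and let it give player 1 a payoff of one while the others give zero. Then $\overline V=\overline v=1$.

In any equilibrium, it is optimal for player 1 to choose $H$ whenever $\sigma_t(H)>0$, and $L$ otherwise. Call a period *good* if the forecast lies in $[0.29,0.31]$, and *bad* otherwise. Along this strategy:

- A good period with $H$ raises $\log\mu$ by at least $0.66$. No period lowers it by more than $0.92$.
- A good period with $L$ has forecast $0.6\mu$, and so leads to a belief in $[0.272,0.3]$. If the next period is good, $H$ is played and the belief exceeds $0.52$. The period after that is then bad.

Among the first $n$ periods, let $n_H$, $n_L$ and $n_0$ count the good periods with $H$, the good periods with $L$, and the bad periods. Then $n_L\le n_0+1$ and $0.66\,n_H\le0.92(n_L+n_0)+\log(1/\pi)$. Hence $n_0\ge n/5-O(1)$, and limit payoffs are at most $4/5$ for every prior. The effect is reminiscent of bad reputation (Ely and Välimäki 2003).

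**What Remains Open.** For mixed actions without full support, we prove only Statements 1 and 2 of Theorem 2. With several commitment types, the proof of the lower bound applies unchanged, but we do not determine the limit sets. Nor do we determine the highest payoff when Assumption 3 fails, or the frequencies under mixed commitment when $\underline V=\overline V$.

## 6 Conclusion

Under the conditions of Theorem 1, a pure commitment type restricts behavior only through the patient player's payoff. A mixed commitment type generically guarantees him more than imitation does. It also restricts behavior further, because reputation becomes a stock that he spends at a rate given by relative entropy.

## A Overview of Proofs

Appendix B proves Theorem 1. Appendix C obtains the payoff bounds from one-period inequalities. Appendix D constructs equilibria by trapping payoffs between two barriers. Appendix E translates between equilibria and plans, and Appendix F treats the applications.

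We use self-generation (Abreu, Pearce and Stacchetti 1990) and scores in the spirit of Fudenberg and Levine (1994). Lemma A.1 is Gossner's (2011) argument. Telescoping log-likelihoods along every path is standard in sequential prediction (Cesa-Bianchi and Lugosi 2006).

Write $r=(1-\mu)/\mu$ and $\zeta=\kappa\log r$. If the strategic type plays $\sigma$, action $a$ leads to $r_a=r\sigma(a)/\alpha^*(a)$. Call $(\sigma,\beta)$ *consistent at $r$* if $\beta$ best replies to the forecast $(\alpha^*+r\sigma)/(1+r)$. Norms are $\ell_1$ norms.

**Lemma A.1.** *Under any strategy profile, conditional on the strategic type,*
$$\mathbb E\sum_t\|\sigma_t-\alpha_t\|^2\le-2\log(1-\pi).$$
*Hence equilibrium frequencies are within $O(\sqrt\kappa)$ of $\mathcal C$.*

*Proof.* The expected increment of $\log(1-\mu_t)\le0$ is $D(\sigma_t\|\alpha_t)$. Pinsker's inequality gives the first claim. By Cauchy–Schwarz, the frequency $\mathbb E\sum_t\kappa\delta^t\sigma_t\otimes\beta_t$ is within $O(\sqrt\kappa)$ of $\mathbb E\sum_t\kappa\delta^t\alpha_t\otimes\beta_t\in\mathcal C$. ∎

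For $\lambda>0$, define
$$\psi(\lambda)=\lambda\log\sum_a\alpha^*(a)e^{u_1(a,b^*)/\lambda},\qquad \alpha^\lambda(a)=\alpha^*(a)e^{(u_1(a,b^*)-\psi(\lambda))/\lambda}.$$
The function $\psi$ decreases to $v^*$, strictly unless $u_1(\cdot,b^*)$ is constant on $A^*$. Since $s_\lambda(a;\sigma,b^*)=\psi(\lambda)+\lambda\log(\alpha^\lambda(a)/\sigma(a))$, every $\sigma$ satisfies
$$\min_{a\in\operatorname{supp}\sigma}s_\lambda(a;\sigma,b^*)\le\psi(\lambda)\le\max_{a\in A^*}s_\lambda(a;\sigma,b^*).\tag{A.1}$$

**Lemma A.2.** *We have $\underline S\le\overline S$. Moreover, there is $\Lambda$ such that for all $\lambda\ge\Lambda$:*

1. *$b^*$ is the best reply on the segment $[\alpha^\lambda,\alpha^*]$;*
2. *(A.1) holds with $b^*$ replaced by any best reply $\beta$ to a point of $[\sigma,\alpha^*]$;*
3. *$\underline S(\lambda)=\overline S(\lambda)=\psi(\lambda)$.*

*Proof.* For $\lambda>0$, Kakutani's theorem gives $(\alpha,\beta)\in\Gamma$ with $\alpha(a)\propto\alpha^*(a)e^{u_1(a,\beta)/\lambda}$. This is a logit fixed point, as in McKelvey and Palfrey (1995). All its scores on $A^*$ coincide, so $\underline S(\lambda)\le\overline S(\lambda)$. For $\lambda=0$, use a stage Nash equilibrium.

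Part 1 holds because $\alpha^\lambda\to\alpha^*$. For part 2, if $\beta\ne b^*$ then $\sigma$ is bounded away from $\alpha^*$. So $\log(\alpha^*/\sigma)$ is at least some fixed $c>0$ at one action and at most $-c$ at another, and these terms dominate for large $\lambda$. Parts 1 and 2 give part 3. ∎

Thus the suprema defining $\underline V$ and $\overline V$ may be taken over $[0,\Lambda]$. Also $\underline V\ge\psi(\Lambda)$, which proves Statement 2 of Theorem 2.

## B Proof of Theorem 1

For a pure $\alpha^*$ and $\lambda>0$, we have $\underline S(\lambda)\le\overline S(\lambda)=v^*\le\overline v$. Hence $\underline V=\max\{\underline v,v^*\}$ and $\overline V=\overline v$. Lemma A.1 and Statement 1 of Theorem 2 therefore place all limit frequencies in the stated polytope. It remains to attain its points.

**Lemma B.1.** *Let $x\in\mathcal C$ with $v=u_1(x)\in(\underline v,\overline v)$, and let $p_0=v+O(\kappa)$. For large $\delta$, the complete-information game has a subgame perfect equilibrium with payoff $p_0$ and frequency $x+O(\sqrt\kappa)$.*

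*Proof.* Fix $\eta>0$ with $[v-2\eta,v+2\eta]\subset(\underline v,\overline v)$. In each period the device draws $b_t$ from the marginal of $x$. Player 2 plays $b_t$, and player 1 plays $x(\cdot\mid b_t)$. Whatever his action, his promise becomes
$$p_{t+1}=\big(p_t-\kappa u_1(a_t,b_t)\big)/\delta.\tag{B.1}$$
At the first time $T$ with $|p_T-v|>\eta$, switch to an equilibrium with payoff $p_T$. Before $T$, player 1 is indifferent among all actions and player 2 best replies.

Up to time $T$,
$$\delta^t(p_t-v)=p_0-v-\kappa\sum_{j<t}\delta^j\big(u_1(a_j,b_j)-v\big)$$
is a martingale with second moment $O(\kappa)$. Hence $\eta\,\mathbb E\delta^T=O(\sqrt\kappa)$. The periods before $T$ contribute $(1-\mathbb E\delta^T)x$ to the frequency. ∎

The set $\mathcal C$ is convex and contains points with payoffs at most $\underline v$ and at least $\overline v$. We may therefore perturb a target slightly to move its payoff toward the interior. Below, to *punish* means to assign belief zero to the commitment type and play an equilibrium with a fixed payoff in $(\underline v,v)$.

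*Case 1: $v^*<\overline v$.* It suffices to treat $x$ with $v=u_1(x)\in(\underline V,\overline v)$. In period 0 the strategic type plays some $a'\ne a^*$, and player 2 best replies to the forecast. After $a'$, apply Lemma B.1. Player 2 answers an unbroken run of $a^*$ with $b^*$, and any other departure from $a^*$ is punished. Since $v^*<v$, no deviation is profitable for large $\delta$.

*Case 2: $v^*=\overline v$.* We use a version of Li and Pei's preparation phase. Choose $a'$ with $u_1(a',b^*)>v^*$. Choose $\theta>0$ so that $b^*$ best replies to $\sigma=(1-\theta)a^*+\theta a'$. Take $x\in\mathcal C$ near the target, with $v=u_1(x)\in(\underline v,v^*)$.

Start from $p_0=v^*$ and play $(\sigma,b^*)$. Update the promise by (B.1), and punish actions other than $a^*$ and $a'$. The promise never rises, stays at $v^*$ until the first $a'$, and falls by at least $\kappa(u_1(a',b^*)-v^*)$ after each $a'$.

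When it first reaches $v$ or less, the strategic type has been revealed, and we apply Lemma B.1. The expected length of the first phase is $O(1+(v^*-v)/\kappa)$. Its discounted weight thus vanishes as $\delta\to1$ and then $v\to v^*$.

Compactness turns these pointwise statements into Hausdorff convergence. ∎

## C Proof of Statement 1 of Theorem 2

**Lower Bound.** Myopic best replies guarantee $\underline v$. Now fix $\lambda\in(0,\Lambda]$ and let player 1 always maximize $s_\lambda(\cdot;\alpha_t,\beta_t)$ over $A^*$. The resulting histories are on the commitment type's path, so
$$u_1(a_t,\beta_t)\ge\underline S(\lambda)-\lambda(\log\mu_{t+1}-\log\mu_t).$$
Summation by parts gives
$$\sum_t\delta^t(\log\mu_{t+1}-\log\mu_t)=\kappa\sum_t\delta^t\log\mu_{t+1}-\log\pi\le\log(1/\pi).$$
So he earns at least $\underline S(\lambda)-\Lambda\kappa\log(1/\pi)$. ∎

**Upper Bound.** Let $(S,V)$ be either of our two pairs. Call $g:[0,\infty)\to\mathbb R$ a *majorant* of $S$ if it is convex, nonincreasing and $\Lambda$-Lipschitz, $g(0)=V$, and
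$$S(\lambda)\le g(z)\quad\text{whenever } 0\le\lambda\le-g'_+(z).$$
The constant $V$ is a majorant. Extend any majorant by $g(z)=V-\Lambda z$ for $z<0$. This preserves convexity and the displayed inequality.

Given $\varepsilon>0$, put $z_1=\varepsilon/\Lambda$, take a smooth density $k$ supported on $[z_1,2z_1]$, and define
$$\Phi(z)=2\varepsilon+\int g(z-y)k(y)\,dy.$$
Then $\Phi$ is convex, has bounded second derivative, and has slope $-\Lambda$ on $(-\infty,z_1]$. Since $-\Phi'(z)\le-g'_+(z-2z_1)$, we have $S(-\Phi'(z))\le g(z-2z_1)\le g(z-z_1)+\varepsilon$. Therefore
$$g+2\varepsilon\le\Phi\le g+4\varepsilon,\qquad S(-\Phi'(z))\le\Phi(z)-\varepsilon.\tag{C.1}$$

**Lemma C.1.** *Let $\Phi$ come from a majorant of $\overline S$. For large $\delta$ and every prior, all equilibrium payoffs are at most $\Phi(\zeta)$.*

*Proof.* We claim that for large $\delta$, every $r\in(0,\infty]$ and every consistent $(\sigma,\beta)$, some $a\in\operatorname{supp}\sigma$ satisfies
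$$\kappa u_1(a,\beta)+\delta\Phi(\kappa\log r_a)\le\Phi(\zeta).$$
Always choosing such an action is optimal, because it uses only actions in the support of the equilibrium strategy. Iterating the inequality then proves the lemma.

Suppose the claim fails along a sequence $\delta_n\to1$. Pass to a subsequence on which $(\sigma_n,\beta_n)\to(\sigma,\beta)$, $\zeta_n$ converges in $[-\infty,\infty]$, and $-\Phi'(\zeta_n)\to\lambda$. Taylor's formula gives
$$s_\lambda(a;\sigma,\beta)\ge\lim\Phi(\zeta_n)\quad\text{for all }a\in\operatorname{supp}\sigma.$$
This also holds for $a\notin A^*$. There $r_a=\infty$, so by monotonicity we may replace $\kappa\log r_a$ by $\zeta_n+\kappa d$ for arbitrarily large $d$.

If $\lim\zeta_n>0$, the beliefs vanish, so $(\sigma,\beta)\in\Gamma$. Otherwise $\lambda=\Lambda$ and Lemma A.2 applies. In both cases the smallest score on $\operatorname{supp}\sigma$ is at most $\overline S(\lambda)$. This contradicts (C.1); when $\zeta_n\to\infty$, use $\lambda=0$ and $\Phi\ge\overline v+2\varepsilon$. ∎

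Take $g\equiv\overline V$. Since $\zeta\to0$ for a fixed prior, the upper bound follows. ∎

## D Proofs of the Payoff Limit in Theorem 3 and of Statement 3 of Theorem 2

From now on $\alpha^*$ is completely mixed, so $r_a$ is continuous in $(r,\sigma)\in[0,\infty)\times\Delta(A)$. Let $\Gamma^\circ$ be the set of profiles in $\Gamma$ with $\alpha$ completely mixed. Fix $r_0\in(0,1)$ such that only $\beta=b^*$ is consistent when $r\le r_0$.

### D.1 Self-Generation

Call a correspondence $F:[0,\infty)\rightrightarrows\mathbb R$ *regular* if it is bounded, has a closed graph, and has nonempty intervals as values. It *generates* $w$ at $r$ if there are a consistent $(\sigma,\beta)$ and $w_a\in F(r_a)$ such that
$$w\ge\kappa u_1(a,\beta)+\delta w_a\quad\text{for all }a,\text{ with equality on }\operatorname{supp}\sigma.$$
Let $\Psi F(r)$ be the convex hull of the generated values.

If $F$ is regular, so is $\Psi F$. Nonemptiness follows from Kakutani's theorem applied to $(\sigma,\beta,(w_a))$, and the defining conditions are closed.

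Let $F_0\equiv[-M,M]$ for a large constant $M$, and let $F_{n+1}=\Psi F_n$. This sequence decreases to a regular $F_\infty$, and compactness gives $F_\infty\subset\Psi F_\infty$. Repeating the decomposition yields strategies that keep all promises and admit no profitable one-shot deviation. Thus $F_\infty(r)$ consists of equilibrium payoffs for every $r>0$.

**Lemma D.1.** *Let $\underline U:[0,\infty)\to(-\infty,\infty]$ be continuous and nonincreasing, with $\underline U(0)=\infty$. Let $F$ be regular, with $\min F\le\underline U$. Suppose $(\sigma,\beta)$ is consistent at $r>0$, $\sigma$ is completely mixed, and*
$$\kappa u_1(a,\beta)+\delta\underline U(r_a)\le\underline U(r)\quad\text{for all }a.\tag{D.1}$$
*Put $w_a=(\underline U(r)-\kappa u_1(a,\beta))/\delta$. If $r\le r_0$, or if $w_a\le\max F(r_a)$ for all $a$, then $\min\Psi F(r)\le\underline U(r)$.*

*Proof.* In the second case $w_a\in F(r_a)$, so $\underline U(r)$ is generated.

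In the first case, $F\cap(-\infty,\underline U]$ is regular, so it generates some $w$ with a profile $(\sigma',b^*)$. Some action has $\sigma'(a)\ge\sigma(a)>0$, and hence leads to odds of at least $r_a$. So $w\le\kappa u_1(a,b^*)+\delta\underline U(r_a)\le\underline U(r)$. ∎

### D.2 The Band

Write $\zeta^+=\max\{\zeta,0\}$. The next lemma implies the payoff limit in Theorem 3.

**Lemma D.2.** *Under the hypotheses of Theorem 3, there is a constant $C$ with the following property. For every small $\varepsilon>0$, every large $\delta$, and every prior with $\zeta\ge-\varepsilon$,*
$$[\underline W(\zeta^+)+C\varepsilon,\ \overline W(\zeta^+)-C\varepsilon]\subset P(\delta,\pi)\subset[\underline W(\zeta^+)-C\varepsilon,\ \overline W(\zeta^+)+C\varepsilon].$$

*Proof.* **Step 1: the curves.** Compactness of $\Gamma$ makes $\underline S$ lower semicontinuous and $\overline S$ upper semicontinuous.

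The infimum defining $\underline S$ may be taken over $\Gamma^\circ$, using Assumption 3(a) at $\lambda=0$. So $\underline S$ is an infimum of continuous functions, and is continuous.

For $\overline S$, replace $(\alpha,\beta)$ by $((1-\theta)\alpha+\theta\alpha^*,\beta')$, with $\beta'$ from Assumption 3(b). As $\theta\to0$ with $\lambda>0$ fixed, scores outside $\operatorname{supp}\alpha$ tend to infinity. The other scores are asymptotically no lower than before, and are at least $u_1(a,\beta)+\lambda\log\alpha^*(a)$. Hence the supremum may be taken over $\Gamma^\circ$ when $\lambda>0$, and $\liminf_{\lambda\to0}\overline S(\lambda)\ge\overline v$. So $\overline S$ is continuous too.

By compactness, a finite subset of $\Gamma^\circ$ attains $\underline S$ on $[0,\Lambda]$ to any given accuracy. The same holds for $\overline S$ on $[\lambda_0,\Lambda]$, for any $\lambda_0>0$.

Each function $\lambda(w)$ is positive, nondecreasing and at most $\Lambda$. Therefore each $W$ is a majorant of its $S$. At every $z$ it has a subgradient $-\lambda$ with $S(\lambda)=W(z)$.

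Finally, $\overline W-\underline W$ is bounded below by a positive constant. It is continuous and tends to $\overline v-\underline v>0$. It is positive where $\underline W<\overline v$. Elsewhere it is positive because $\overline V>\underline V$ and because $\underline S\le\overline S$ makes the upper curve's $\lambda(w)$ no larger than the lower curve's.

**Step 2: the outer inclusion.** The upper bound is Lemma C.1 with $g=\overline W$.

For the lower bound, let $y=-\kappa\log\mu$, which is within $\kappa\log2$ of $\zeta^+$. Take the subgradient $-\lambda$ of $\underline W$ at $y$ from Step 1, and let player 1 maximize $s_{\delta\lambda}$. The next state $y'$ satisfies
$$\kappa u_1(a,\beta)+\delta\underline W(y')\ge\delta\underline W(y)+\kappa\underline S(\delta\lambda)\ge\underline W(y)-\kappa\varepsilon$$
for large $\delta$, by uniform continuity. Iterating gives a payoff of at least $\underline W(y)-\varepsilon$.

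**Step 3: two barriers.** Build $\Phi$ from $g=\underline W$, and let $\underline U(r)=\Phi(\kappa\log r)$.

If $\overline V>\overline v$, let $G=\max\{\overline W-2\varepsilon,\ \overline v-\varepsilon\}$, extended to $z<0$ with slope $-\lambda(\overline V)$. If $\overline V=\overline v$, let $G(z)=\max\{\overline v-\varepsilon/2-\lambda_0z,\ \overline v-\varepsilon\}$, where $\lambda_0\in(0,\Lambda]$ satisfies $\overline S(\lambda_0)\ge\overline v-\varepsilon/4$.

In both cases $G$ is convex and within $2\varepsilon$ of $\overline W$ on $[0,\infty)$. It equals $\overline v-\varepsilon$ from some $z_2>0$ onward. For large $\delta$, at each $z\in[\kappa\log\kappa,z_2)$ it has a subgradient $-\lambda$ with
$$\overline S(\lambda)\ge G(z)+\varepsilon/5,\tag{D.2}$$
where $\lambda$ lies in a fixed interval $[\lambda_0,\Lambda]$ with $\lambda_0>0$.

Put $\overline U(r)=G(\kappa\log(r+\kappa))$. Take $\varepsilon$ small and $\delta$ large. By Step 1, $\overline U-\underline U$ then exceeds a positive constant wherever $r$ is bounded away from zero.

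We show by induction that $\min F_n\le\underline U$ and $\max F_n\ge\overline U$. This gives $[\underline U,\overline U]\subset F_\infty$, which is the inner inclusion. Both inequalities hold for $n=0$. Assume them for $n$.

**Step 4: the lower barrier.** At $r=0$ there is nothing to prove. For $r>0$, let $\lambda=-\Phi'(\zeta)$.

If $\zeta\le z_1$, use $(\sigma,\beta)=(\alpha^\Lambda,b^*)$, whose scores equal $\underline S(\Lambda)$. If $\zeta>z_1$, take $(\alpha,\beta)$ from a fixed finite subset of $\Gamma^\circ$, with all scores at most $\underline S(\lambda)+\varepsilon/2$. Here $\mu$ is exponentially small, so $\sigma=(\alpha-\mu\alpha^*)/(1-\mu)$ is a mixed action close to $\alpha$, and it yields forecast $\alpha$.

In both cases $\sigma$ is uniformly positive, and by (C.1),
$$\kappa u_1(a,\beta)+\delta\underline U(r_a)-\underline U(r)=\kappa\big[s_\lambda(a;\sigma,\beta)-\Phi(\zeta)+O(\kappa)\big]\le0.$$
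If $r>r_0$, then $w_a=\underline U(r_a)+O(\kappa)\le\overline U(r_a)$. So Lemma D.1 applies at every $r>0$.

**Step 5: the upper barrier.** Let $z=\kappa\log(r+\kappa)$. There are three regions.

*(i) $r\le r_0$.* The regular correspondence $F_n\cap[\overline U,\infty)$ generates some $w$ with a profile $(\sigma,b^*)$. Put $\tilde\sigma=(r\sigma+\kappa\alpha^*)/(r+\kappa)$, so that $(r_a+\kappa)/(r+\kappa)=\tilde\sigma(a)/\alpha^*(a)$. Take $\lambda$ from (D.2). Convexity and (A.1) give
$$w\ge\delta G(z)+\kappa\max_as_{\delta\lambda}(a;\tilde\sigma,b^*)\ge\delta G(z)+\kappa\psi(\lambda).$$
Assumption 3(b) with $\alpha'=\alpha^*$, together with (A.1), gives $\overline S\le\psi$. Hence $w\ge G(z)$.

*(ii) $r>r_0$ and $z<z_2$.* Take $\lambda$ from (D.2). Choose $(\sigma,\beta)$ from a fixed finite subset of $\Gamma^\circ$, with all scores at least $G(z)+\varepsilon/10$. The strategic type plays $\sigma$. Player 2 plays the best reply $\beta'$ to the forecast given by Assumption 3(b).

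Action $a$ changes $z$ by $\kappa\log(\sigma(a)/\alpha^*(a))+O(\kappa^2)$. By convexity,
$$w_a:=\big(\overline U(r)-\kappa u_1(a,\beta')\big)/\delta\le\overline U(r_a).$$
Also $w_a=\overline U(r_a)+O(\kappa)\ge\underline U(r_a)$. So $\overline U(r)$ is generated.

*(iii) $z\ge z_2$.* Fix $z^\circ\in(0,z_2)$ close enough to $z_2$ that $\Phi(z^\circ)<\overline v-\varepsilon<G(z^\circ)$. Let $r^\circ=e^{z^\circ/\kappa}$ and $\theta=r^\circ/r$, which is exponentially small.

Let $(\bar\alpha,\bar\beta)$ attain $\overline v$. Use $\sigma=(1-\theta)\bar\alpha+\theta\alpha^*$, with $\beta'$ from Assumption 3(b) and $w_a$ as in (ii). Then $w_a=\overline v-\varepsilon+O(\kappa)$.

An action outside $\operatorname{supp}\bar\alpha$ leads exactly to $r^\circ$, where this promise lies between the barriers. An action in $\operatorname{supp}\bar\alpha$ changes $z$ by $O(\kappa)$ and pays at least $\overline v$, so $\underline U(r_a)\le w_a\le\overline v-\varepsilon\le\overline U(r_a)$. Again $\overline U(r)$ is generated. ∎

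### D.3 Proof of Statement 3 of Theorem 2

Here we use only Assumption 1. Let $v=\underline V+\varepsilon$. It suffices to find an equilibrium with payoff at most $v+2\varepsilon$.

**A lower barrier.** For each $\lambda\in[0,\Lambda]$, some profile in $\Gamma^\circ$ has all scores below $v-\varepsilon/2$. For $\lambda=0$, use a nearly optimal profile for a small positive $\lambda$. By compactness, finitely many profiles suffice.

Let $\phi$ be the convex $C^1$ function that has slope $-\Lambda$ on $(-\infty,J]$, is quadratic on $[J,2J]$, and vanishes on $[2J,\infty)$. Put $\underline U(r)=v+\kappa\phi(\log r)$.

When $\log r\le J/2$, use $(\alpha^\Lambda,b^*)$. Otherwise implement, as in Step 4, the forecast associated with $\lambda=-\phi'(\log r)$. Since $\phi\ge0$,
$$\kappa u_1(a,\beta)+\delta\underline U(r_a)-\underline U(r)\le\kappa\big[s_\lambda(a;\sigma,\beta)-v+O(1/J)\big].$$
Fix $J$ so large that (D.1) holds for all $r>0$ and all $\delta$. When $r\ge r_0$, the promises in Lemma D.1 are $v+O(\kappa)$.

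**Small beliefs.** Let $R=1+e^{2J}$. Call $(A',B')$ *feasible at $\mu$* if there is $\alpha\in\Delta(A)$ such that:

- $\alpha\ge\mu\alpha^*$ coordinatewise;
- $\alpha(a)\le R\mu\alpha^*(a)$ for $a\notin A'$;
- every action in $B'$ best replies to $\alpha$.

These constraints are linear in $(\mu,\alpha)$, so each pair is feasible on an interval of beliefs. Hence the family of feasible pairs is constant on some $(0,2\mu_1]$ with $\mu_1<1/(2R)$. Let $\tilde v$ be the maximum of $\min_{a\in A'}u_1(a,\beta)$ over this family and over $\beta\in\Delta(B')$. Put $\underline\pi=\mu_1\min_a\alpha^*(a)$. None of these quantities depends on $\delta$.

**Induction.** Suppose that for some large $\delta$, all equilibrium payoffs at all priors in $[\underline\pi,1)$ exceed $v+2\varepsilon$. Then $\max F_n>v+2\varepsilon$ at those beliefs. We show by induction that $\min F_n\le\underline U$. This is a contradiction, because $\underline U(1)=v+O(\kappa)$.

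If $\mu\ge\mu_1$, all successor beliefs lie in $[\underline\pi,1)$ and Lemma D.1 applies. For $\mu<\mu_1$, there are two cases.

*Case 1: $\tilde v\le v$.* Take a value $w$ generated by $F_n\cap(-\infty,\underline U]$, with forecast $\alpha$ and reply $\beta$. Let $A'=\{a:\alpha(a)>R\mu\alpha^*(a)\}$. The pair $(A',\operatorname{supp}\beta)$ is feasible, so some $a\in A'$ has $u_1(a,\beta)\le v$. This action lies in $\operatorname{supp}\sigma$ and has $\underline U(r_a)=v$. Hence $w\le v$.

*Case 2: $\tilde v>v$.* Let $v'=\min\{\tilde v,v+\varepsilon\}$, and add to the induction the claim that $\max F_n\ge v'$ for $r>0$. Given this claim, Lemma D.1 applies.

The claim holds by supposition for $\mu\ge\mu_1$. To maintain it for $\mu<\mu_1$, take $(A',\beta)$ attaining $\tilde v$. Implement a forecast that witnesses its feasibility at $2\mu$, and promise $w_a=(v'-\kappa u_1(a,\beta))/\delta$.

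All successor beliefs are at most $1/2$, so $w_a\ge\underline U(r_a)$. For $a\in A'$ we have $w_a\le v'$. For $a\notin A'$, the successor belief is at least $1/(2R)>\underline\pi$, and $w_a\le v+2\varepsilon$. Thus $w_a\in F_n(r_a)$ for all $a$, and $v'$ is generated. ∎

## E Proof of the Frequency Limit in Theorem 3

**Lemma E.1.** *Fix $\pi$ and $T$. Conditional on the strategic type, both*
$$\kappa\sum_{t\le T/\kappa}\|\sigma_t-\alpha_t\|\qquad\text{and}\qquad\max_{t\le T/\kappa}\Big|\zeta_t-\kappa\sum_{j<t}D(\alpha_j\|\alpha^*)\Big|$$
*tend to zero in probability, uniformly over strategy profiles.*

*Proof.* The first claim follows from Lemma A.1. The increments of $\log r_t$ have conditional mean $D(\sigma_t\|\alpha^*)$ and uniformly bounded conditional variance. Doob's inequality, the first claim, and uniform continuity of $D(\cdot\|\alpha^*)$ give the second. ∎

Say that a plan has *margin* $m$, possibly negative, if $\underline W(z_n)+m\le w_n\le\overline W(z_n)-m$ for all $n\le N$.

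**Lemma E.2.** *For every $\eta\in(0,1)$ there is $m>0$ with the following property. Any plan with margin $-m$ and mesh at most $m$ can be replaced by a plan with margin $m$, the same mesh, and a frequency within $2\eta$.*

*Proof.* Stop the plan once $n\tau\ge T$, where $e^{-T}=\eta$. Let $c_n$ be the midpoint of the band at $z_n$, and let $\omega>0$ be a lower bound on its half-width. For a large constant $K$, put
$$\eta_n=\eta(1-K\tau)^n,\qquad \tilde w_n=(1-\eta_n)w_n+\eta_nc_n.$$
After step $n$, stop independently with probability
$$\chi_n=\frac{\eta_n-\eta_{n+1}}{1-\eta_{n+1}}\ge K\tau\eta_n,$$
with terminal promise $e_n$. Since $(1-\chi_n)(1-\eta_{n+1})=1-\eta_n$, condition (3.1) for the new plan reduces to
$$e^{-\tau}\chi_n(e_n-c_{n+1})=\eta_n\big[c_n-(1-e^{-\tau})u_1(\alpha_n,\beta_n)-e^{-\tau}c_{n+1}\big].$$
Define $e_n$ by this equation. The bracket is $O(\tau)$, so $|e_n-c_{n+1}|\le\omega/2$ for a suitable $K$ that depends only on the game.

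The added stops have total probability at most $\eta$. The promises $\tilde w_n$ have margin $\eta_n\omega-m$, and $\eta_n\ge\eta e^{-2K(T+1)}$ when $\tau\le\min\{1,1/(2K)\}$. A small enough $m$ therefore works. ∎

Consequently $\mathcal X$ is unchanged if we allow negative margins that tend to zero.

**From Equilibria to Plans.** Fix $T$ and a small $\varepsilon$, and take an equilibrium with $\delta$ large. Let $\tau=-\log\delta$, and let $\mathcal F_n$ be generated by the history up to and including the period-$n$ draw. Let $(\alpha_n,\beta_n)$ be the forecast and the reply, and let $v_n$ be the strategic type's continuation value.

Define $\rho_0=0$ and
$$\delta\rho_{n+1}=\rho_n+\kappa\big[u_1(\sigma_n,\beta_n)-u_1(\alpha_n,\beta_n)\big].$$
Then $v_n+\rho_n$ satisfies (3.1). Let $N$ be the first $n$ at which $n\tau\ge T$, $|\rho_n|>\varepsilon$, or $|\zeta_n-z_n|>\varepsilon$. By Lemma E.1, $N\tau\ge T$ with probability tending to one.

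For $n<N$, put $w_n=v_n+\rho_n$. On-path continuation play is an equilibrium for the posterior, so Lemma D.2 gives these promises margin $-O(\varepsilon)$.

On $\{N=n\}$, put $w_n=\mathbb E[v_n\mid\mathcal F_{n-1},a_{n-1}]+\rho_n$. This event is determined by $\mathcal F_{n-1}$ and $a_{n-1}$, so (3.1) is preserved. Player 1 is indifferent among the actions he plays, so $w_N=w_{N-1}+O(\kappa)$. The margin therefore remains $-O(\varepsilon)$.

By Carathéodory's theorem, each public draw can be replaced by a finite lottery with the same mean promise and the same mean remaining frequency. The result is a plan whose frequency is within $e^{-T}+o(1)$ of the equilibrium's. Letting $\varepsilon\to0$ and $T\to\infty$, we see that every limit of equilibrium frequencies lies in $\mathcal X$.

**From Plans to Equilibria.** Let $x\in\mathcal X$. Lemma E.2 gives a plan with frequency near $x$, a margin $m>0$, and a mesh $\tau$ as small as we like relative to $m$.

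By Assumption 3(a), we can perturb each $\alpha_n$ to be completely mixed while keeping $\beta_n$. Recomputing the promises backward, we retain margin $m/2$. Fix this plan and let $\delta\to1$.

Step $n$ of the plan becomes a block of $\lfloor\tau/\kappa\rfloor$ periods. Let $\bar\mu$ be half the smallest probability in any $\alpha_n$. Play within a block is as follows.

- If $\mu_t\le\bar\mu$, the strategic type plays $(\alpha_n-\mu_t\alpha^*)/(1-\mu_t)$ and player 2 plays $\beta_n$.
- If $\mu_t>\bar\mu$, he plays a fixed completely mixed $\sigma^0\ne\alpha^*$, and player 2 best replies to the forecast.

In periods of the second kind, $\|\sigma_t-\alpha_t\|$ is bounded away from zero. By Lemma A.1, their expected number is bounded.

The promise starts at $p_0=w_0$ and follows $p_{t+1}=(p_t-\kappa u_1(a_t,\beta_t))/\delta$. Between blocks, the device draws the next node of the plan, and $w_{n+1}-\mathbb E[w_{n+1}\mid\mathcal F_n]$ is added to the promise.

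Let $m'$ be a small fixed multiple of $m$, and take $\tau$ much smaller than $m'$. Exit when the plan stops, or as soon as
$$|p_t-w_n|+|\zeta_t-z_n|>m',$$
where $n$ is the current block. In one period or one change of block, the left side moves by $O(\tau)+O(\kappa)$. It is therefore at most $2m'$ at exit. By Lemma D.2, $p_t$ is then an equilibrium payoff at the current belief, and we continue with such an equilibrium.

Before exit, player 1 is indifferent among all actions and player 2 best replies, so this is an equilibrium. It remains to bound the probability of an early exit.

By (3.1) and the martingale law of large numbers, the promise at the start of each of the finitely many blocks converges in probability to $w_n$. By Lemma E.1, $\zeta_t$ at that date converges to $z_n$. Within a block, both move by $O(\tau)+o(1)$ with probability tending to one. So the probability of an early exit vanishes, and the frequency before exit converges to that of the plan.

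The remaining discounted weight is small, because the plan's frequency is near a probability distribution. Thus $x$ is approached by equilibrium frequencies, and compactness gives Hausdorff convergence. ∎

## F Proofs of Propositions 1 and 2

**Proof of Proposition 1.** Here $\underline v=0$, $\overline v=1-c_h$, and Assumptions 1–3 hold. Let $\lambda^*=c_h/(d_H+d_L)$. Then $\alpha^{\lambda^*}=\gamma^*$, and $\alpha^\lambda$ increases in $\lambda$.

*The upper value.* Let $\lambda\le\lambda^*$. If $\alpha\ge\gamma^*$, the score of $H$ is at most $1-c_h+\lambda d_H$. This bound is the smallest score of $x^+=(\gamma^*,h)$. If $\alpha<\gamma^*$, then $\beta=l$ and some score on the support is at most zero. Hence
$$\overline S(\lambda)=1-c_h+\lambda d_H\quad\text{on }[0,\lambda^*].$$
Since $\overline S\le\psi$ and $\psi$ decreases, $\overline V=\psi(\lambda^*)=1-c_h+\lambda^*d_H$, which is the stated formula. Averaging the scores of $x^+$ gives
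$$\overline V=1-\gamma^*c_h-\lambda^*D(\gamma^*\|\gamma)<1-\gamma^*c_h.$$
We also obtain $\overline W(z)=\overline v+(\overline V-\overline v)e^{-z/d_H}$.

*The lower value.* Since $\psi(\lambda^*)>\lambda^*d_H-c_l$, we have $\lambda_->\lambda^*$. For $\lambda\le\lambda_-$, the profile $(\gamma^*,l)$ has scores at most $\psi(\lambda_-)$. For $\lambda\ge\lambda_-$, so does $(\alpha^\lambda,h)$.

At $\lambda_-$, every profile has a score of at least $\psi(\lambda_-)$: use $H$ if $\alpha\le\gamma^*$, and (A.1) otherwise. Thus $\underline V=\psi(\lambda_-)\in(1-\gamma c_h,\overline V)$, and Theorem 3 applies.

*Frequencies.* The polytope $\mathcal C$ is a simplex with vertices $x^+$, $(H,h)$, $(\gamma^*,l)$ and $(L,l)$. The first pays more than $\overline V$, and the others pay at most $\overline v<\underline V$. So each vertex of $\mathcal C[\underline V,\overline V]$ mixes $x^+$ with one other vertex $y$, and has payoff $v\in\{\underline V,\overline V\}$.

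Consider the deterministic plan with horizon $T$ that starts at $w_0=v$. It plays $x^+$ if $w_n\ge\overline W(z_n)$, and $y$ otherwise. Let $g_n=w_n-\overline W(z_n)$.

A step with $y$ leaves $g_{n+1}\le O(\tau)$. For a step with $x^+$, put $\lambda=-\overline W'(z_n)$. Its average score satisfies
$$u_1(x^+)-\lambda D(\gamma^*\|\gamma)\ge\overline S(\lambda)=\overline W(z_n),$$
so $g_{n+1}\le(1+\tau)g_n+O(\tau^2)$. For fixed $T$, the upper constraint is therefore violated by at most $O(\tau)$.

After a step with $x^+$, we have $w_{n+1}\ge\overline W(z_{n+1})-O(\tau)$. For small $\tau$ this exceeds $\max\{\overline v,\underline W(z_{n+1})\}$. Steps with $y$ raise both $w_n$ and $z_n$. Hence the lower constraint always holds.

Let $\tau\to0$ and then $T\to\infty$. The frequency converges to the mixture of $x^+$ and $y$ with payoff $v$, which lies in $\mathcal X$ by Lemma E.2. The set $\mathcal X$ is convex by Theorem 3, and lies in $\mathcal C[\underline V,\overline V]$ by Lemma A.1 and Theorem 2. So the two sets coincide.

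On the three edges, the frequencies of $H$ are $(1-v)/c_h$, $\gamma^*$ and $\gamma^*v/(1-\gamma^*c_h)$. This gives the stated range. ∎

**Proof of Proposition 2.** Suppose admissible plans with vanishing mesh have frequencies tending to the vertex $x$. Since $x$ is exposed in $\mathcal C$, the discounted distribution of $\alpha_n\otimes\beta_n$ concentrates at $x$.

Fix $T$ and let $n=\lfloor T/\tau\rfloor$. Then $\Pr(N>n)\to1$, and in probability $z_n\to TD(\alpha\|\alpha^*)$ and $w_n\to u_1(x)$. Admissibility gives $u_1(x)\le\overline W(TD(\alpha\|\alpha^*))$. Letting $T\to\infty$ yields $u_1(x)\le\overline v$, a contradiction.

For the example, let the firm earn $1$, $4/5$ and $0$ from products $h$, $m$ and $l$, and let $H$ cost $1/2$. Consumers choose $l$ below $3/16$, $m$ between $3/16$ and $1/4$, and $h$ above $1/4$. Let $\alpha^*=3/4$. Then Assumptions 1–3 hold, with $\underline v=0$ and $\overline v=1/2$.

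At $\lambda=1/(4\log3)$, both scores of $(1/4,h)$ equal $3/4$, so $\overline V\ge3/4$. For $\lambda\le0.8$, the scores of $(3/16,l)$ are at most $0.8\log4-1/2<0.61$. For $\lambda\ge0.8$, the profile $(\alpha^\lambda,h)$ lies in $\Gamma$ and has scores at most $\psi(0.8)<0.66$. Hence $\underline V<0.66$.

The vertex $(3/16,m)$ pays $0.70625$. This exceeds $\overline v$ and lies strictly between $\underline V$ and $\overline V$. ∎

## References

Abreu, D., D. Pearce and E. Stacchetti (1990). Toward a theory of discounted repeated games with imperfect monitoring. *Econometrica* 58.

Cesa-Bianchi, N. and G. Lugosi (2006). *Prediction, Learning, and Games*. Cambridge University Press.

Dalkıran, N. A. and S. Yüksel (2016). Stochastic control approach to reputation games. arXiv:1604.00299.

Ely, J. and J. Välimäki (2003). Bad reputation. *Quarterly Journal of Economics* 118.

Faingold, E. and Y. Sannikov (2011). Reputation in continuous-time games. *Econometrica* 79.

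Fudenberg, D., D. Kreps and E. Maskin (1990). Repeated games with long-run and short-run players. *Review of Economic Studies* 57.

Fudenberg, D. and D. Levine (1989). Reputation and equilibrium selection in games with a patient player. *Econometrica* 57.

Fudenberg, D. and D. Levine (1992). Maintaining a reputation when strategies are imperfectly observed. *Review of Economic Studies* 59.

Fudenberg, D. and D. Levine (1994). Efficiency and observability with long-run and short-run players. *Journal of Economic Theory* 62.

Gossner, O. (2011). Simple bounds on the value of a reputation. *Econometrica* 79.

Li, Y. and H. Pei (2021). Equilibrium behaviors in repeated games. *Journal of Economic Theory*, article 105222. arXiv:2007.14002.

McKelvey, R. and T. Palfrey (1995). Quantal response equilibria for normal form games. *Games and Economic Behavior* 10.

Pei, H. (2020a). Trust and betrayals: Reputational payoffs and behaviors without commitment. arXiv:2006.08071.

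Pei, H. (2020b). Reputation for playing mixed actions: A characterization theorem. arXiv:2006.16206.
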